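\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the gambler's ruin estimates\\ on finite inner-uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis, Houston-Edwards and Saloff-Coste gave two-sided estimates for the probability that a Harnack Markov chain leaves a finite inner-uniform domain through a given edge by a given time. Their proof depends on the boundary Harnack principle for a diffusion on the cable space, on Whitney coverings and weighted Poincar\'e inequalities, and on Moser iteration. We prove the same estimates, under the same hypotheses, without any of these tools. The boundary is handled by optional stopping and a short induction over dyadic scales. The proof is self-contained.
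\end{abstract}

\section{Introduction}

A gambler with $x$ dollars bets one dollar at a time on a fair coin, against an opponent with $N-x$ dollars. She wins everything with probability $x/N$. Now let there be three players, with a random pair betting at each turn, and stop as soon as one of them is ruined. The three fortunes perform a random walk in a lattice triangle, and the outcome is the point where this walk leaves the triangle. Diaconis, Houston-Edwards and Saloff-Coste \cite{GR} showed that, from nearly equal fortunes with total $N$, the outcome $(0,m,N-m)$ has probability of order $m^2(N-m)^2/N^5$. This is one case of a general theorem, whose setting is a weighted graph $(\mathfrak X,\mathfrak E,\pi,\mu)$:
\begin{itemize}
\item $(\mathfrak X,\mathfrak E)$ is a connected, locally finite graph without loops, finite or infinite, with graph distance $d$ and closed balls $B(x,r)$;
\item $\pi$ is a positive measure on the vertices, and $V(x,r)=\pi(B(x,r))$;
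\item $\mu_{xy}=\mu_{yx}$ is positive when $x$ and $y$ are neighbors (written $x\sim y$), is zero otherwise, and satisfies $\sum_y\mu_{xy}\le\pi(x)$.
\end{itemize}
Let $(X_t)$ be the chain whose Markov kernel satisfies $K(x,y)=\mu_{xy}/\pi(x)$ for $x\neq y$. As in the theorems of \cite{GR}, we always assume the ellipticity condition
\begin{equation}\label{ell}
K(x,y)\ge 1/P_e\qquad\text{whenever }x\sim y .
\end{equation}

Let $U\subsetneq\mathfrak X$ be finite, nonempty and connected. Write $d_U$ and $B_U(x,r)$ for the distance and the balls of the subgraph induced on $U$, and $\partial U$ for the set of vertices outside $U$ with a neighbor in $U$. Let $\tau_U$ be the exit time from $U$.

\begin{defin}[Hitting probabilities]
An \emph{exit edge} is an edge $y_z^*=\{z,y\}$ with $z\in U$ and $y\in\partial U$. For $x\in U$, put
$$P_U(t,x,y_z^*)=\mathbf P_x(\tau_U\le t,\ X_{\tau_U-1}=z,\ X_{\tau_U}=y),$$
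and let $P_U(x,y_z^*)$ be the limit as $t\to\infty$. Summing over the neighbors $z\in U$ of $y$ gives the harmonic measure $P_U(x,y)$.
\end{defin}

The main theorem of \cite{GR} bounds $P_U(t,x,y_z^*)$ from both sides, for all $t$, $x$ and $y_z^*$, when the graph satisfies a parabolic Harnack inequality and $U$ is inner-uniform. The bounds are expressed through the Perron--Frobenius eigenfunction of $U$. They are obtained by summing Gaussian bounds for the associated Doob transform, and we keep this plan.

The difficulty is to show that the Doob transform satisfies a Harnack inequality. In \cite{GR} this is imported from \cite{AG}, where it takes three steps. First, a Carleson estimate for the eigenfunction is obtained by passing to the cable space and applying the work of Lierl and Saloff-Coste \cite{LS1,LS2} on the boundary Harnack principle in Dirichlet spaces, which builds on \cite{Aik,GS}. Second, Whitney coverings yield weighted Poincar\'e inequalities. Third, Delmotte's discrete Moser iteration \cite{Del} turns these into a Harnack inequality.

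We replace all three steps by the following observation. Away from the boundary, the Harnack inequality of the ambient graph lets one pass from scale $r$ to scale $2r$ at the cost of a fixed constant. Near the boundary, the chance that the chain survives at scale $r$ without leaving a thin layer is as small as we please. Once the layer is thin enough, the best constant $M_r$ in the boundary estimates at scale $r$ satisfies $M_{2r}\le C+\frac12M_r$, so it stays bounded.

Playing a thin layer against the interior Harnack inequality is an old idea. It underlies the box method of Bass and Burdzy \cite{BB} and the growth lemmas of Fabes, Safonov and Yuan \cite{FSY}. Mustapha \cite{Mus} and Mustapha and Sifi \cite{MS} use arguments of this kind for walks on $\mathbb Z^n$. The closest earlier arguments are the short proofs of the elliptic and parabolic boundary Harnack principles in Euclidean domains by De Silva and Savin \cite{DS1,DS2}, and our induction is a probabilistic relative of their iteration. Hara \cite{Hara} has recently extended the elliptic argument to uniform domains in metric spaces. The use of a survival probability as the boundary factor follows Varopoulos \cite{Var}, and inequality \eqref{sep} below resembles Lawler's separation lemma \cite{Law}. Our contribution is a form of this circle of ideas that applies directly to discrete-time chains, lazy or not, in inner-uniform domains, and that gives the Harnack inequality for the Doob transform with no functional inequality in between.

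Section~\ref{sec-basic} recalls the Doob transform. Section~\ref{sec-harnack} proves the classical facts about Harnack chains that we need, and then the estimate from a central starting point, \cite[Theorem 5.10]{GR}. Section~\ref{sec-iu} contains the induction (Theorem~\ref{th-bdry}) and the main theorem (Theorem~\ref{th-main} and Corollary~\ref{cor-main}, which are \cite[Theorems 6.14--6.16]{GR}). Statement numbers in \cite{GR} refer to the arXiv version.

\section{Basic computations with the Doob transform}\label{sec-basic}

Let $K_U$ be the restriction of $K$ to $U\times U$. Let $\beta<1$ be its Perron--Frobenius eigenvalue and $\phi>0$ the eigenfunction with $\sum_U\phi^2\pi=1$. These are called $\beta_0$ and $\phi_0$ in \cite{GR}. Set $T_U=(1-\beta)^{-1}$. Functions on $U$ are extended by zero to $\mathfrak X$.

The letters $c,C$ denote positive constants that depend only on the constants in the hypotheses and may change at each occurrence. We write $f\approx g$ for $cg\le f\le Cg$. For instance,
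\begin{equation}\label{geom}
\sum_{\ell=0}^{t-1}\beta^\ell=T_U(1-\beta^t)\approx\min\{t,T_U\}.
\end{equation}
If $U=\{x\}$, then $P_U(t,x,y_x^*)=\phi(x)^2\mu_{xy}\sum_{\ell<t}\beta^\ell$, and all our estimates of hitting probabilities reduce to \eqref{geom}. From now on $U$ has at least two points.

For neighbors $x,y\in U$ we have $\beta\phi(y)\ge\phi(x)/P_e$. Taking $y$ to minimize $\phi$ shows that $\beta\ge1/P_e$. The \emph{Doob transform}
$$K_\phi(x,y)=\frac{K_U(x,y)\phi(y)}{\beta\phi(x)}$$
is the Markov kernel of the weighted graph on $U$ with probability measure $\pi_\phi=\phi^2\pi$ and edge weights $\beta^{-1}\phi(x)\phi(y)\mu_{xy}$. By the same inequality, it satisfies \eqref{ell} with constant $P_e^2$. We use the symmetric kernels
$$k^t(x,y)=\frac{K^t(x,y)}{\pi(y)},\qquad k_U^t(x,y)=\frac{K_U^t(x,y)}{\pi(y)},\qquad k_\phi^t(x,y)=\frac{K_\phi^t(x,y)}{\pi_\phi(y)}.$$
Decomposing according to the value of $\ell=\tau_U-1$ gives
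\begin{equation}\label{basic}
P_U(t,x,y_z^*)=\mu_{zy}\sum_{\ell=0}^{t-1}k_U^\ell(x,z)
=\phi(x)\phi(z)\mu_{zy}\sum_{\ell=0}^{t-1}\beta^\ell k_\phi^\ell(x,z).
\end{equation}

\section{Harnack Markov chains}\label{sec-harnack}

Let $J$ be one of the kernels $K,K_U,K_\phi$, each on its own graph. A \emph{$J$-solution} on a set $Q$ of time-space points is a nonnegative function $u(t,x)$, $t\in\mathbb Z$, such that
$$u(t+1,x)=\sum_yJ(x,y)u(t,y)\qquad\text{for all }(t,x)\in Q.$$
A $K_U$-solution on $Q$, extended by zero, is a $K$-solution on $Q$. Since the chain may be periodic, we work with
$$\hat u(t,x)=u(t,x)+u(t+1,x),\qquad \hat k^t=k^t+k^{t+1}.$$

\begin{defin}\label{def-H}
Let $\theta\ge2$. The chain $(K,\pi)$ is \emph{$\theta$-Harnack} if there is $C_H\ge1$ with the following property. For all $x_0$ and $r\ge1$, with $n=\lceil r^\theta\rceil$, every $K$-solution $u$ on $[0,4n]\times B(x_0,2r)$ satisfies
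$$u(s,x)\le C_H\,\hat u(t,y)\quad\text{for }s\in[n,2n],\ t\in[3n,4n],\ x,y\in B(x_0,r).$$
\end{defin}

The next lemma collects the bookkeeping for chaining this inequality. For an integer $\rho\ge1$, a \emph{$\rho$-step} goes from a point $(s,x)$ to a point $(t,y)$ such that $6\rho^2\le t-s\le9\rho^2$ and $y$ is within distance $\rho$ of $x$ in the graph under consideration.

\begin{lem}\label{lem-chain}
\begin{enumerate}
\item[\rm(a)] Let $B$ be a connected set with at least two vertices, let $s\le t$, and let $u$ be a $J$-solution on $[s,t]\times B$. If a path in $B$ of length at most $t-s+1$ joins $x$ to $y$, then $u(s,x)\le P_e^{2(t-s+1)}\hat u(t,y)$.
\item[\rm(b)] If a path $\gamma$ of length $k$ joins $x$ to $y$ and $t-s\ge12\rho\max\{k,\rho\}$, then one can go from $(s,x)$ to $(t,y)$ in at most $(t-s)/\rho^2$ successive $\rho$-steps with vertices on $\gamma$.
\item[\rm(c)] If $(K,\pi)$ is $2$-Harnack and $u$ is a $K$-solution on $[s-3\rho^2,s+9\rho^2]\times B(x,4\rho)$, then $\hat u(s,x)\le2C_H\hat u(t,y)$ for every $\rho$-step from $(s,x)$ to $(t,y)$.
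\end{enumerate}
\end{lem}

\begin{proof}
(a) Go back and forth along an edge of $B$ to give the path length $t-s$ or $t-s+1$, and use $J\ge P_e^{-2}$ on each of its edges.

(b) The integer $m=\lfloor(t-s)/(6\rho^2)\rfloor$ is at least $2$. Hence $6\rho^2m\le t-s\le9\rho^2m$, and so $m\rho\ge k$. Cut the time interval and the path into $m$ pieces each.

(c) Apply Definition~\ref{def-H} with $r=\sqrt3\rho$ and time origin $s-3\rho^2$.
\end{proof}

The following proposition is the elementary direction of the theorems of Delmotte \cite{Del} and Grigor'yan and Telcs \cite{GT}. We include the standard argument, since we need it for finite graphs with arbitrary holding probabilities.

\begin{pro}\label{pro-G}
If $(K,\pi)$ is $\theta$-Harnack, then $V(x,2r)\le CV(x,r)$ for all $x$ and $r>0$. If $\theta=2$, then for $t\ge\max\{1,d(x,z)\}$,
\begin{equation}\label{gauss}
k^t(x,z)\le\frac{Ce^{-c\,d(x,z)^2/t}}{V(x,\sqrt t)},\qquad
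\hat k^t(x,z)\ge\frac{c\,e^{-Cd(x,z)^2/t}}{V(x,\sqrt t)},
\end{equation}
and for all $n\ge1$ and $\lambda>0$,
\begin{equation}\label{exit}
\mathbf P_x\Big(\max_{j\le n}d(x,X_j)>\lambda\Big)\le Cn/\lambda^2 .
\end{equation}
\end{pro}

\begin{proof}
Let $n\ge1$ be an integer and $r=n^{1/\theta}$. The Harnack inequality gives
\begin{equation}\label{triple}
\hat k^n(x,y)\le2C_H\hat k^{3n}(x',y)\qquad\text{for }x'\in B(x,r),
\end{equation}
and averaging over $x'$ gives $\hat k^n(x,y)\le4C_H/V(x,r)$. Next, the function $u(t,\cdot)=K^{(t-2n)_+}\mathbf 1_{B(x,3r)}$ is a solution on $[0,4n]\times B(x,2r)$. Thus $1=u(n,x)\le C_H\hat u(3n,x)$, and so
\begin{equation}\label{seed}
\hat k^n(x,y)\ge\frac1{C_HV(x,3r)}\qquad\text{for some }y\in B(x,3r).
\end{equation}

\emph{Doubling.} Fix $j$ with $3^{j/\theta}\ge12$. Using \eqref{triple} $j$ times, we get $\hat k^n(x,y)\le C\hat k^{3^jn}(x,y)\le C/V(x,12r)$. With \eqref{seed} this gives $V(x,12r)\le CV(x,3r)$. Every radius $\ge3$ lies in one of the intervals $[3r,6r]$. Smaller radii are covered by $V(x,i+1)\le(1+P_e)V(x,i)$, which follows from \eqref{ell}.

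\emph{Upper bound.} Let $\theta=2$, $d=d(x,z)$, $B=B(x,\sqrt t)$ and $B'=B(z,\sqrt t)$. Carne's identity \cite{Car} is $K^m=\mathbf E\,\mathsf T_{|Z_m|}(K)$, where $\mathsf T_i$ is the Chebyshev polynomial of degree $i$ and $Z_m$ is a sum of $m$ independent fair signs. (It restates $\cos^m\omega=\mathbf E\cos Z_m\omega$.) The operator $\mathsf T_i(K)$ has norm at most $1$ on $L^2(\pi)$ and its kernel vanishes at distances greater than $i$. Hence
$$\langle\mathbf 1_B,K^m\mathbf 1_{B'}\rangle_\pi\le2e^{-d(B,B')^2/(2m)}\sqrt{\pi(B)\pi(B')}.$$
By \eqref{triple} in each variable, $k^t(x,z)\le C\hat k^{9t}(x',z')$ for $(x',z')\in B\times B'$. Average over $B\times B'$, and use $d(B,B')\ge d-2\sqrt t$ and $\pi(B)\le C(1+d/\sqrt t)^C\pi(B')$.

\emph{Lower bound.} Let $\rho=\lfloor t/(100(d+\sqrt t))\rfloor$. If $\rho=0$, then $t\le C(1+d^2/t)$, and it suffices to note that $\hat k^t(x,z)\ge P_e^{-2(t+1)}/\pi(x)$ by Lemma~\ref{lem-chain}(a). If $\rho\ge1$, take $n=\lfloor t/2\rfloor$ and $y$ as in \eqref{seed}, so that $d(y,z)\le d+3\sqrt t$. By Lemma~\ref{lem-chain}(b), we can go from $(n,y)$ to $(t,z)$ in at most $t/\rho^2\le C(1+d^2/t)$ steps. By Lemma~\ref{lem-chain}(c), each costs a factor $2C_H$.

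Finally, doubling and the upper bound give $\mathbf E_y\,d(y,X_j)^2\le Cj$. By the strong Markov property at the exit from $B(x,\lambda)$, the left side of \eqref{exit} is at most $2\sup_{y,\,j\le n}\mathbf P_y(d(y,X_j)>\lambda/2)\le Cn/\lambda^2$.
\end{proof}

We can now treat a central starting point, for any $\theta$. The proof in \cite{GR} uses sub-Gaussian heat kernel bounds and cut-off functions. Here we need only Definition~\ref{def-H} and doubling.

\begin{theo}[{\cite[Theorem 5.10]{GR}}]\label{th-center}
Assume that $(K,\pi)$ and $(K_\phi,\pi_\phi)$ are both $\theta$-Harnack, and that $B(o,R/2)\subset U\subset B_U(o,C_0R)$ for some $o\in U$ and $R,C_0\ge1$. Then, with constants independent of $R$, we have $\phi(o)^2\pi(U)\approx1$ and
$$P_U(o,y)\approx T_U\,\phi(o)\sum_{z\in U}\phi(z)\mu_{zy}\qquad\text{for all }y\in\partial U.$$
\end{theo}

\begin{proof}
Fix an exit edge $y_z^*$ and let $g(x)=\sum_{\ell\ge0}k_U^\ell(x,z)$. By \eqref{basic}, we must show that $g(o)\approx T_U\phi(o)\phi(z)$.

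Let $B=B(o,R/8)$. If $R\ge8$, then $z\notin B(o,R/4)$, so $\beta^t\phi(x)$ and $g(x)$ are both $K$-solutions on $\mathbb Z\times B(o,R/4)$. The Harnack inequality gives
$$\beta^{R^\theta}\ge c,\qquad\text{and}\qquad\phi\approx\phi(o),\quad g\approx g(o)\quad\text{on }B.$$
These also hold if $R<8$, because then $B=\{o\}$ and $\beta\ge1/P_e$. By doubling for both measures, $1\approx\pi_\phi(B)\approx\phi(o)^2\pi(B)\approx\phi(o)^2\pi(U)$. The upper bound follows from
$$T_U\phi(z)=\sum_{x\in U}g(x)\phi(x)\pi(x)\ge c\,g(o)\phi(o)\pi(B)\ge c\,g(o)/\phi(o).$$

For the lower bound, let $n=\lceil(C_0R)^\theta\rceil$. Each $k_\phi^\ell(\cdot,z)$ has $\pi_\phi$-mean $1$. So the Harnack inequality for $K_\phi$ gives $1\le\max_xk_\phi^{\ell-2n}(x,z)\le C\hat k_\phi^\ell(o,z)$ for all $\ell\ge3n$. Therefore
\[
g(o)\ge\tfrac12\phi(o)\phi(z)\sum_{\ell\ge3n}\beta^{\ell+1}\hat k_\phi^\ell(o,z)\ge c\,T_U\phi(o)\phi(z).\qedhere
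\]
\end{proof}

\section{Inner-uniform domains and global estimates}\label{sec-iu}

\subsection{The geometry of inner-uniform domains}

We call $\delta(x)=d(x,\mathfrak X\setminus U)$ the \emph{depth} of $x$. It is at least $1$ on $U$.

\begin{defin}\label{def-iu}
Let $0<\alpha\le1\le A$. The domain $U$ is \emph{inner $(\alpha,A)$-uniform} if any $x,y\in U$ are joined by a path $(\gamma_0,\dots,\gamma_k)$ in $U$ with
$$k\le A\,d_U(x,y)\qquad\text{and}\qquad\delta(\gamma_j)\ge\alpha(1+\min\{j,k-j\})\quad\text{for all }j.$$
We call such a path \emph{uniform}.
\end{defin}

Throughout this section $(K,\pi)$ is $2$-Harnack and $U$ is inner $(\alpha,A)$-uniform. Nothing is assumed about $K_\phi$. Constants depend only on $C_H,P_e,\alpha,A$, unless a further dependence is indicated.

Let $R=\max_U\delta$, let $D$ be the least power of $2$ with $D\ge8R/\alpha$, and let $a=\alpha/16$. Thus $D\ge 8$ and $aD\le R\le D$. For $x\in U$ and $r\ge0$, let $x_r$ be a deepest point of $B_U(x,r)$. The following facts are standard; see \cite{Vai,GS,LS1} for continuous versions.

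\begin{lem}\label{lem-geo}
\begin{enumerate}
\item[\rm(a)] The $d_U$-diameter of $U$ is at most $D$, and $\delta(x_r)\ge ar$ for $0\le r\le D$.
\item[\rm(b)] Every point of a uniform path from $x$ to $y$ has depth at least $a\min\{\delta(x),\delta(y)\}$.
\item[\rm(c)] There is a constant $N\ge1$ such that, for $0<\lambda\le D$, a path in $U\cap B(x,\lambda)$ starting at $x$ stays at $d_U$-distance less than $N\lambda$ from $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The middle point of a uniform path of length $k$ has depth at least $\alpha k/2$, so $k\le2R/\alpha$. Now join $x$ to a point of depth $R$ by a uniform path. If its length is at most $r$, then $\delta(x_r)=R\ge ar$. Otherwise $\delta(x_r)\ge\delta(\gamma_{\lfloor r/2\rfloor})\ge\alpha r/2$.

(b) Let $m=\min\{\delta(x),\delta(y)\}$. Points within $m/2$ steps of an end have depth at least $m/2$. The others have depth at least $\alpha m/2$.

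(c) We may assume that $\lambda$ is a positive integer. If the path reaches $d_U$-distance $3m\lambda$, it contains points $y^0,\dots,y^m$ with $d_U(x,y^i)=3i\lambda$. By (a), the balls $B((y^i)_\lambda,a\lambda/2)$ lie in $U$, so they are also $d_U$-balls. Their centers are at mutual $d_U$-distance at least $\lambda$, so they are disjoint. Each lies in $B(x,3\lambda)$ and, by doubling, has measure at least $cV(x,3\lambda)$. Hence $m\le C$.
\end{proof}

\subsection{The interior and the boundary layer}

Set $L=7A$ and $Q(t,x,r)=[t-r^2,t+r^2]\times B_U(x,r)$. If $(s,y)\in Q(t,x,r)$, then $Q(s,y,r')\subset Q(t,x,r+r')$.

\begin{lem}[Interior]\label{lem-int}
For each $\epsilon\in(0,1]$ there is $C_\epsilon\ge1$ with the following property. Let $r\ge8$ and let $u$ be a $K_U$-solution on $Q(t,x,Lr)$. If $(s,y),(s',y')\in Q(t,x,3r)$, $s'-s\ge r^2$ and $\delta(y),\delta(y')\ge\epsilon r$, then
$$\hat u(s,y)\le C_\epsilon\,\hat u(s',y').$$
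\end{lem}

\begin{proof}
Let $\rho=\lfloor a\epsilon r/(72A)\rfloor$. A uniform path from $y$ to $y'$ has length at most $6Ar$ and lies in $B_U(x,6Ar)$. Its points have depth at least $a\epsilon r>4\rho$. If $\rho\ge1$, parts (b) and (c) of Lemma~\ref{lem-chain} apply along this path. The number of steps is at most $18r^2/\rho^2$, which is bounded in terms of $\epsilon$.

If $\rho=0$, then $r$ and $s'-s$ are bounded in terms of $\epsilon$. A path in $B_U(x,3r)$ of length at most $6r\le s'-s$ joins $y$ to $y'$. Apply Lemma~\ref{lem-chain}(a) from the times $s$ and $s+1$.
\end{proof}

Applied to $u=\beta^t\phi$, the lemma shows that, for $b\ge1$ and with constants depending on $b$,
\begin{equation}\label{phi-int}
\phi(y)\approx\phi(y')\qquad\text{whenever }d_U(y,y')\le b\min\{\delta(y),\delta(y')\}.
\end{equation}
Indeed, take $r=8b\min\{\delta(y),\delta(y')\}$ and $\epsilon=1/(8b)$, and use $\beta\le1$.

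For an integer $r\ge1$ and a real $\lambda>0$, define the stopping times
\begin{align*}
\sigma_r&=\min\{j\ge0:\ X_j\notin U,\ \text{ or }\ d_U(X_0,X_j)=r,\ \text{ or }\ j=r^2\},\\
\zeta_\lambda&=\inf\{j\ge0:\ \delta(X_j)\ge\lambda\}.
\end{align*}
The \emph{survival probability at scale $r$} is $S_r(x)=\mathbf P_x(\sigma_r<\tau_U)$. The next lemma says that the chain is unlikely to survive while staying in a thin layer.

\begin{lem}[Boundary layer]\label{lem-layer}
For each $\eta>0$ there is $\epsilon\in(0,a]$ such that, for all $x\in U$ and all integers $1\le r\le D$,
$$\mathbf P_x(\sigma_r<\min\{\tau_U,\zeta_{\epsilon r}\})\le\eta .$$
\end{lem}

\begin{proof}
Let $y\in U$ and let $\rho\le D$ be a positive integer. The ball $B(y_\rho,a\rho/2)$ lies in $B(y,2\rho)$, and its points have depth at least $a\rho/2$. By \eqref{gauss} and doubling, the chain started at $y$ (and not stopped at $\tau_U$) is in this ball at time $2\rho^2$ or $2\rho^2+1$ with probability at least a constant $p\in(0,1)$. By the Markov property,
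$$\mathbf P_x(\min\{\tau_U,\zeta_{a\rho/2}\}>3m\rho^2)\le(1-p)^m.$$
Fix $m\ge1$ so that the right side is at most $\eta/2$.

If $\epsilon r\le1$, then $\zeta_{\epsilon r}=0$ and there is nothing to prove. Otherwise put $\rho=\lceil2\epsilon r/a\rceil$ and $n=3m\rho^2\le48m(\epsilon/a)^2r^2$. For small $\epsilon$ we have $n<r^2$, and hence $\rho\le D$. On the event in the statement, either $\min\{\tau_U,\zeta_{\epsilon r}\}>n$, or the chain reaches $d_U$-distance $r$ by time $n$ without leaving $U$. The first case has probability at most $\eta/2$. In the second case the chain leaves $B(x,r/N)$ by time $n$, by Lemma~\ref{lem-geo}(c). By \eqref{exit} this has probability at most $Cm\epsilon^2$, which is at most $\eta/2$ for small $\epsilon$.
\end{proof}

\subsection{An induction over scales}

Let $u$ be a $K_U$-solution on $Q(s,y,r)$. Under $\mathbf P_y$,
\begin{equation}\label{mart}
\hat u(s-j,X_j),\ \text{ stopped at }j=\sigma_r,\ \text{ is a martingale.}
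\end{equation}
For $j\le\sigma_r$, either $(s-j,X_j)\in Q(s,y,r)$, or $j=\tau_U$ and the martingale is zero. The next theorem is the heart of the proof.

\begin{theo}\label{th-bdry}
There is a constant $M$ such that, for all $r\in\{8,16,32,\dots,D\}$, all $(t,x)\in\mathbb Z\times U$ and all $K_U$-solutions $u$ on $Q(t,x,Lr)$,
\begin{align}
\max_{Q(t,x,r)}\hat u&\le M\,\hat u(t+2r^2,x_r),\label{carl}\\
S_r(x)\,\hat u(t-2r^2,x_r)&\le M\,\hat u(t,x).\label{sep}
\end{align}
\end{theo}

\begin{proof}
With the constants of Lemma~\ref{lem-int}, put $\eta=1/(2C_a)$. Take $\epsilon$ from Lemma~\ref{lem-layer}, and put $M=\max\{C_{1/8},2C_\epsilon\}$. Then
\begin{equation}\label{absorb}
C_\epsilon+\eta C_aM\le M.
\end{equation}
For $r=8$, every point of $U$ has depth at least $r/8$, and both claims follow from Lemma~\ref{lem-int}. Assume that they hold at scale $r$ and that $2r\le D$. Let $u$ be a solution on $Q(t,x,2Lr)$.

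For \eqref{carl}, let $(s,y)\in Q(t,x,2r)$ and stop the martingale \eqref{mart} at $\min\{\sigma_r,\zeta_{\epsilon r}\}$. If $\zeta_{\epsilon r}\le\sigma_r$, its value is at most $C_\epsilon\hat u(t+8r^2,x_{2r})$, by Lemma~\ref{lem-int}. If not, its value is zero outside an event of probability at most $\eta$, by Lemma~\ref{lem-layer}. On that event it is at most
$$\max_{Q(s,y,r)}\hat u\le M\hat u(s+2r^2,y_r)\le C_aM\,\hat u(t+8r^2,x_{2r}),$$
by the induction hypothesis and Lemma~\ref{lem-int} (note that $s+2r^2\le t+6r^2$). Thus
$$\hat u(s,y)\le(C_\epsilon+\eta C_aM)\,\hat u(t+8r^2,x_{2r}),$$
and \eqref{absorb} gives \eqref{carl} at scale $2r$.

For \eqref{sep}, let $q=\mathbf P_x(\zeta_{\epsilon r}\le\sigma_{2r})$. Stop the martingale $\hat u(t-j,X_j)$ at $\min\{\sigma_{2r},\zeta_{\epsilon r}\}$ and apply Lemma~\ref{lem-int} on the event $\zeta_{\epsilon r}\le\sigma_{2r}$. This gives
$$q\,\hat u(t-8r^2,x_{2r})\le C_\epsilon\hat u(t,x).$$
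If $\sigma_{2r}<\tau_U$, then between times $\sigma_r$ and $\sigma_{2r}$ the chain either runs for at least $r^2$ steps or moves by at least $r$ in the distance $d_U$. So the strong Markov property at $\sigma_r$ and Lemma~\ref{lem-layer} give
$$S_{2r}(x)\le q+\eta S_r(x).$$
Also $\hat u(t-8r^2,x_{2r})\le C_a\hat u(t-2r^2,x_r)$, by Lemma~\ref{lem-int}. Together with the induction hypothesis, these three inequalities give
$$S_{2r}(x)\,\hat u(t-8r^2,x_{2r})\le(C_\epsilon+\eta C_aM)\,\hat u(t,x),$$
and \eqref{absorb} gives \eqref{sep} at scale $2r$.
\end{proof}

Stopping \eqref{mart} at $\sigma_r$ shows that $\hat u(t,x)\le S_r(x)\max_{Q(t,x,r)}\hat u$. So, under the hypotheses of the theorem,
\begin{equation}\label{two}
M^{-1}S_r(x)\,\hat u(t-2r^2,x_r)\le\hat u(t,x)\le MS_r(x)\,\hat u(t+2r^2,x_r).
\end{equation}
The factor $S_r(x)$ is the same for all solutions, so it cancels when one solution is divided by another. This gives the Harnack inequality and the volume estimate that \cite{GR} takes from \cite{AG}. We write
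$$W(x,r)=\phi(x_r)^2\,V(x,r).$$

\begin{cor}\label{cor-doob}
\begin{enumerate}
\item[\rm(a)] $\beta^{D^2}\ge c$, and hence $T_U\ge cD^2$.
\item[\rm(b)] $\pi_\phi(B_U(x,r))\approx W(x,r)$ for $x\in U$ and $0\le r\le D$.
\item[\rm(c)] $(K_\phi,\pi_\phi)$ is $2$-Harnack.
\end{enumerate}
\end{cor}

\begin{proof}
(a) For $u=\beta^t\phi$, the inequalities \eqref{two} read
$$M^{-1}\beta^{-2r^2}S_r(x)\phi(x_r)\le\phi(x)\le M\beta^{2r^2}S_r(x)\phi(x_r).$$
Taking $r=D$ gives $M^{-2}\le\beta^{4D^2}\le e^{-4D^2/T_U}$. Since $\beta\le1$, we also obtain
\begin{equation}\label{S-phi}
S_r(x)\approx\phi(x)/\phi(x_r),\qquad r\in\{8,16,\dots,D\}.
\end{equation}

(b) Let $r'$ be the least of $8,16,\dots,D$ with $r'\ge r$. By \eqref{carl} and \eqref{phi-int}, $\phi\le M\phi(x_{r'})\le C\phi(x_r)$ on $B_U(x,r)$. Conversely, $B_U(x,r)$ contains $B(x_{r/2},ar/4)$. On this ball $\phi\approx\phi(x_r)$ by \eqref{phi-int}, and its $\pi$-measure is at least $cV(x,r)$ by doubling.

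(c) Let $\rho\in\{8,16,\dots,D\}$ and consider a $\rho$-step in $U$ from $(s,y)$ to $(s',y')$. If $u$ is a $K_U$-solution on $Q(s,y,(L+3)\rho)$, then $h=\hat u/\phi$ satisfies
\begin{equation}\label{hstep}
h(s,y)\le Ch(s+2\rho^2,y_\rho)\le Ch(s'-2\rho^2,y'_\rho)\le Ch(s',y').
\end{equation}
The outer inequalities come from \eqref{two} and \eqref{S-phi}. The middle one comes from Lemma~\ref{lem-int} and \eqref{phi-int}.

It remains to pass to the cylinders of Definition~\ref{def-H}. Let $r\ge1$ and $n=\lceil r^2\rceil$, and let $w$ be a $K_\phi$-solution on $[0,4n]\times B_U(x,2r)$. After redefining $w$ at times later than $4n+1$, we may assume that it is a solution on $[0,\infty)\times B_U(x,2r)$. Let $s\in[n,2n]$, $t\in[3n,4n]$ and $y,y'\in B_U(x,r)$. Join $y$ to $y'$ in $B_U(x,r)$ by a path of length at most $2r$. We must show that $w(s,y)\le C\hat w(t,y')$.

If $r<32L$, this is Lemma~\ref{lem-chain}(a), because $2r\le n+1\le t-s+1$.

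If $32L\le r\le D$, let $\rho$ be the largest power of $2$ not exceeding $r/(4L)$. By Lemma~\ref{lem-chain}(b), boundedly many $\rho$-steps along the path lead from $(s,y)$ to $(t,y')$. Since $(L+3)\rho\le r$, inequality \eqref{hstep} applies at each step to the $K_U$-solution $u(j,\cdot)=\beta^j\phi\,w(j,\cdot)$. Hence
$$\beta^sw(s,y)\le h(s,y)\le Ch(t,y')\le C\beta^s\hat w(t,y').$$

If $r>D$, then $w$ is a solution on all of $U$. So $\max_Uw$ is nonincreasing in time and $\min_U\hat w$ is nondecreasing, and the claim follows from the case $r=D$.
\end{proof}

\subsection{Hitting probabilities}

We now sum the Gaussian bounds. Note that $P_U(t,x,y_z^*)=0$ when $t\le d_U(x,z)$.

\begin{theo}[Global estimate, {\cite[Theorem 6.14]{GR}}]\label{th-main}
Let $(K,\pi)$ be a $2$-Harnack chain satisfying \eqref{ell}, and let $U$ be a finite inner $(\alpha,A)$-uniform domain. Let $x\in U$, let $y_z^*$ be an exit edge, and let $d=d_U(x,z)$. For $t\ge d+1$, set
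$$F=\frac{1+d^2}{W(x,d)}+\sum_{d^2\le\ell\le\min\{t,R^2\}}\frac1{W(x,\sqrt\ell)}+\min\{t,T_U\}.$$
Then, with constants depending only on $C_H,P_e,\alpha,A$,
$$c\,F\,e^{-Cd^2/t}\le\frac{P_U(t,x,y_z^*)}{\phi(x)\phi(z)\mu_{zy}}\le C\,F\,e^{-c\,d^2/t}.$$
\end{theo}

\begin{proof}
By \eqref{basic}, the middle term is $\Sigma=\sum_{\ell<t}\beta^\ell k_\phi^\ell(x,z)$. By Corollary~\ref{cor-doob}(c), Proposition~\ref{pro-G} applies to $K_\phi$, with distance $d_U$ and volume $v(r)=\pi_\phi(B_U(x,r))$. The function $v$ is nondecreasing and doubling, with $v\le1$, $v(1)\approx v(0)$ and $v(R)\approx1$. Put
$$G(\ell)=\frac{\beta^\ell}{v(\sqrt\ell)},\qquad\Gamma=\sum_{j=1}^{t+d^2}G(d^2+j).$$
Then $G$ is nonincreasing. Since $d\le D$, Corollary~\ref{cor-doob}(a) shows that each of the first $1+d^2$ terms of $\Gamma$ is comparable to $1/v(d)$. Hence
\begin{equation}\label{first}
(1+d^2)/v(d)\le C\Gamma .
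\end{equation}
We prove the two bounds with $\Gamma$ in place of $F$, and then show that $\Gamma\approx F$.

\emph{Upper bound.} For $1\le\ell\le\min\{d^2,t\}$, doubling and \eqref{gauss} give
$$k_\phi^\ell(x,z)\le\frac C{v(d)}\Big(\frac{d^2}\ell\Big)^Ce^{-c\,d^2/\ell}\le\frac{C}{v(d)}\,e^{-c\,d^2/t}.$$
The last bound also holds for $\ell=0$. By \eqref{first}, the terms of $\Sigma$ with $\ell\le d^2$ contribute at most $C\Gamma e^{-c\,d^2/t}$. The other terms occur only when $t>d^2$, and they contribute at most $C\sum_{d^2<\ell<t}G(\ell)\le C\Gamma$.

\emph{Lower bound.} Suppose first that $t\ge2d+8$. Consider the times $\ell=\min\{\lfloor t/2\rfloor,d^2\}+j$ with $1\le j\le t/4$. They satisfy $d<\ell\le t-2$, $d^2/\ell\le1+2d^2/t$ and $G(\ell)\ge G(d^2+j)$. Summing over these times and using \eqref{gauss},
$$2\Sigma\ge\sum_\ell\beta^{\ell+1}\hat k_\phi^\ell(x,z)\ge c\,e^{-Cd^2/t}\sum_{1\le j\le t/4}G(d^2+j)\ge c\,e^{-Cd^2/t}\,\frac{\lfloor t/4\rfloor}{t+d^2}\,\Gamma .$$
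The last fraction is at least $e^{-d^2/t}/8$. Now suppose that $t<2d+8$. The term $\ell=d$ and ellipticity give $\Sigma\ge\beta^dK_\phi^d(z,x)/\pi_\phi(x)\ge P_e^{-3d}/v(d)$, while $\Gamma\le(d+3)^2/v(d)$. So $\Sigma\ge c\,e^{-Cd}\Gamma$, and here $d\le10d^2/t$.

\emph{Comparison with $F$.} For $\ell\le R^2$ we have $\beta^\ell\approx1$, and for $\ell>R^2$ we have $v(\sqrt\ell)\approx1$. Thus $G(\ell)\approx\mathbf 1_{\{\ell\le R^2\}}/v(\sqrt\ell)+\beta^\ell$. By \eqref{first} and \eqref{geom},
$$\Gamma\approx\frac{1+d^2}{v(d)}+\sum_{d^2<\ell\le\min\{t+2d^2,R^2\}}\frac1{v(\sqrt\ell)}+\min\{t+d^2,T_U\}.$$
Replace the range of summation by $d^2\le\ell\le\min\{t,R^2\}$, and the last term by $\min\{t,T_U\}$. This changes the right side by at most $(1+3d^2)/v(d)$, which is at most three times its first term. Corollary~\ref{cor-doob}(b) now gives $\Gamma\approx F$.
\end{proof}

\begin{rem}
The statement in \cite{GR} differs only in notation. There, $x_r$ may be any point whose depth is at least a constant times $\min\{r,R\}$ and whose $d_U$-distance from $x$ is at most a constant times $\min\{r,R\}$. By \eqref{phi-int}, all such choices give comparable values of $\phi(x_r)$. In the same way, if $o$ is any point with $\delta(o)\ge R/2$, then
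\begin{equation}\label{phi-o}
\phi(o)^2\pi(U)\approx W(o,D)\approx1 .
\end{equation}
In place of $F$, the statement in \cite{GR} has $(1+d^2)H(t,x,z)/W(x,d)$, with $H$ given by \cite[Definition 6.11]{GR}. For $t<d^2$ this is the first term of $F$, which then dominates the others. Otherwise it is, up to constants, $F$ with its last term replaced by $(\min\{t,T_U\}-R^2)_+/(\phi(o)^2\pi(U))$. The two expressions are comparable by \eqref{phi-o}, because $W\le C$ makes the sum of the first two terms of $F$ at least $c\min\{t,R^2\}$.
\end{rem}

\begin{cor}[{\cite[Theorems 6.15 and 6.16]{GR}}]\label{cor-main}
Under the hypotheses of Theorem~\ref{th-main}, for every $x\in U$ and every exit edge $y_z^*$,
$$P_U(x,y_z^*)\approx\phi(x)\phi(z)\mu_{zy}\Bigg\{T_U+\sum_{d_U(x,z)^2\le\ell\le R^2}\frac1{\phi(x_{\sqrt\ell})^2V(x,\sqrt\ell)}\Bigg\}.$$
Moreover, if $\delta(o)\ge R/2$ and $t\ge1+d_U(o,z)$, then
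$$c\,e^{-CR^2/t}\le\frac{\sqrt{\pi(U)}\;P_U(t,o,y_z^*)}{\min\{t,T_U\}\,\phi(z)\mu_{zy}}\le C\,e^{-cR^2/t}.$$
\end{cor}

\begin{proof}
Let $t\to\infty$ in Theorem~\ref{th-main}. We check that the first term of $F$ can then be dropped. If $2d^2\le R^2$, it is comparable to the part of the sum with $d^2\le\ell\le2d^2$. Otherwise $W(x,d)\approx1$, and it is at most $CD^2\le CT_U$.

For $x=o$ we have $R/2-1\le d\le D$. Hence $1+d^2\approx R^2$, and $W(o,r)\approx1$ for $d\le r\le D$. It follows that $F\approx R^2+\min\{t,T_U\}$. Since $T_U\ge cR^2$, this lies between $\min\{t,T_U\}$ and $C(1+R^2/t)\min\{t,T_U\}$. The factor $1+R^2/t$ is absorbed by the exponential, and \eqref{phi-o} finishes the proof.
\end{proof}

\begin{exa}[Three players, following \cite{GR}]
Let $U$ be the set of triples of positive integers with sum $N$, in the triangular lattice with counting measure. Here $\beta=\frac13(1+2\cos\frac{2\pi}N)$, and $\phi(x)$ is proportional to $\prod_{i=1}^3\sin\frac{\pi x_i}N$. Thus $T_U\approx\pi(U)\approx N^2$, and $\phi(z)\approx m^2(N-m)^2/N^6$ at the neighbors $z\in U$ of $(0,m,N-m)$. Letting $t\to\infty$ in the second part of Corollary~\ref{cor-main} gives the estimate $m^2(N-m)^2/N^5$ quoted in the introduction.
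\end{exa}

\subsection{Conclusion}

Two properties of an inner-uniform domain drive the gambler's ruin estimates. Deep points at a given scale can be compared by the ambient Harnack inequality (Lemma~\ref{lem-int}), and the chain rarely survives in a thin boundary layer (Lemma~\ref{lem-layer}). Theorem~\ref{th-bdry} turns these into the statement that all nonnegative solutions decay at the boundary at one common rate, that of the survival probability. The eigenfunction enters only because $\beta^t\phi$ is one of these solutions. As in \cite{GR}, explicit answers for a particular domain still require a separate estimate of $\phi$.

\end{document}
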